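\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\minres}{\textsc{MinResolving}}
\newcommand{\mingeo}{\textsc{MinGeodetic}}
\newcommand{\transenum}{\textsc{Trans-Enum}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ess}{ess}

\title{Minimal geodetic and resolving sets:\\ the limits of the equivalence with hypergraph dualization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergougnoux, Defrain, and Mc~Inerney proved that listing the minimal resolving sets of a graph, and listing the minimal geodetic sets of a split graph, are both equivalent to listing the minimal transversals of a hypergraph (\transenum). We strengthen both equivalences and settle the cases they left open. For geodetic sets, the equivalence extends to all chordal graphs, but it breaks down as soon as a matching may be deleted from a split graph: there, as in bipartite graphs and in $P_5$-free graphs, it is $\mathsf{coNP}$-complete to decide whether a list of solutions is complete. Under the Exponential Time Hypothesis (ETH), the $s$ minimal geodetic sets of an $n$-vertex graph cannot be listed in time $2^{o(n+s)}$. For resolving sets, the equivalence already holds on split graphs and on bipartite graphs. On co-bipartite graphs, both problems can be solved in incremental-polynomial time. Finally, under ETH, the minimal geodetic sets of $H$-free graphs can be listed in total-polynomial time if and only if $H$ is an induced subgraph of $P_4$.

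\medskip\noindent\textbf{Keywords:} algorithmic enumeration, hypergraph dualization, geodetic sets, resolving sets, chordal graphs, co-bipartite graphs.

\smallskip\noindent\textbf{MSC codes:} 05C30, 05C12, 05C85.
\end{abstract}

\section{Introduction}

Resolving sets and geodetic sets are two classical ways of monitoring a connected graph through its distances. A set $S$ of vertices is \emph{resolving} if no two vertices have the same vector of distances to $S$~\cite{Slater,HM}. It is \emph{geodetic} if the shortest paths with both ends in $S$ visit every vertex~\cite{HLT}. Both properties are preserved by adding vertices, so they are described by their inclusion-wise minimal sets. Bergougnoux, Defrain, and Mc~Inerney~\cite{BDM} introduced the corresponding enumeration problems.

\medskip\noindent
\begin{tabular}{ll}
\multicolumn{2}{l}{\minres{} (respectively, \mingeo)}\\
\textbf{Input:} & A connected graph $G$.\\
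\textbf{Output:} & All minimal resolving (respectively, geodetic) sets of $G$.
\end{tabular}
\medskip

The benchmark for such problems is \transenum, or hypergraph dualization, which asks for all minimal transversals of a hypergraph. Fredman and Khachiyan~\cite{FK} solved it in time quasi-polynomial in the combined size $M$ of the input and the output. Its complexity has very recently been pinned down. Kobayashi, Kurita, and Wasa~\cite{KKW} showed that ETH excludes time $M^{o(\sqrt{\log M/\log\log M})}$ for the decision version, and Elbassioni, Gajjala, and Ray~\cite{EGR} gave a matching algorithm. Thus, under ETH, a problem equivalent to \transenum{} is neither total-polynomial nor $\mathsf{NP}$-hard. The standard example is the enumeration of minimal dominating sets, for which the equivalence holds even on co-bipartite graphs~\cite{KLMN}.

The main result of~\cite{BDM} is that \transenum{} is equivalent to \minres{} on general graphs, and to \mingeo{} on split graphs. The same paper solves both problems with linear delay on $P_4$-free graphs. It leaves the following open, and we are not aware of any later progress.

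\begin{question}[\cite{BDM}]\label{qu}
Is \mingeo{} equivalent to \transenum{} on general graphs, or at least solvable in total-quasi-polynomial time? What is the complexity of \minres{} on $P_5$-free graphs and on split graphs? What is the complexity of the two problems on co-bipartite graphs?
\end{question}

We answer every part of Question~\ref{qu}. In the table below, ``$\equiv$'' means equivalent to \transenum, and ``$\mathsf{coNP}$-complete'' refers to deciding whether a given list of solutions is complete.

\begin{center}
\small
\begin{tabular}{lll}
\hline
Class & \minres & \mingeo\\
\hline
all graphs & $\equiv$ \cite{BDM} & $\mathsf{coNP}$-complete (Thm.~\ref{thm:hard})\\
bipartite & $\equiv$ (Thm.~\ref{thm:res}) & $\mathsf{coNP}$-complete (Thm.~\ref{thm:hard})\\
$P_5$-free & $\equiv$ (Thm.~\ref{thm:res}) & $\mathsf{coNP}$-complete (Thm.~\ref{thm:P5})\\
no induced $C_k$, $k\ge5$ & $\equiv$ (Thm.~\ref{thm:res}) & $\mathsf{coNP}$-complete (Thm.~\ref{thm:hard})\\
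chordal & $\equiv$ (Thm.~\ref{thm:res}) & $\equiv$ (Thm.~\ref{thm:chordal})\\
split & $\equiv$ (Thm.~\ref{thm:res}) & $\equiv$ \cite{BDM}\\
covered by three cliques & $\equiv$ (Thm.~\ref{thm:res}) & $\mathsf{W[1]}$-hard (Thm.~\ref{thm:three})\\
co-bipartite & incremental-poly. (Thm.~\ref{thm:cobres}) & incremental-poly. (Thm.~\ref{thm:cobgeo})\\
\hline
\end{tabular}
\end{center}

The lower bound for \mingeo{} is essentially optimal. Under ETH no algorithm runs in time $2^{o(n+s)}$, where $s$ is the number of solutions, whereas testing all subsets takes time $2^n n^{O(1)}$. We also show that the problem on matroid flats raised in~\cite{BDM} is intractable. The co-bipartite algorithms are perhaps the least expected results, since minimal dominating sets are as hard there as in general. Together with~\cite{BDM,KKW}, our lower bounds classify \mingeo{} on $H$-free graphs for every graph $H$ (Theorem~\ref{thm:dichotomy}). For \minres{} the corresponding classification remains open for six graphs $H$; see Section~\ref{sec:open}.

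Several of our tools are borrowed. The reductions for resolving sets keep the scheme of~\cite{BDM}, with one pair of vertices per hyperedge and twins carrying binary codes. The hardness proofs for geodetic sets combine the split graph of~\cite{BDM} with a device of Lawler, Lenstra, and Rinnooy Kan~\cite{LLR}, in which two complementary literals are almost a solution by themselves. The difficulty is that every vertex of a gadget may itself be chosen, which tends to create exponentially many unwanted solutions. In co-bipartite graphs we turn this to our advantage: whenever a subproblem is large, it provably yields enough solutions to pay for solving it.

\section{Preliminaries}

Logarithms are in base two, and $[n]=\{1,\dots,n\}$. An enumeration algorithm is \emph{total-polynomial} if its running time is polynomial in the size of the input and the number of solutions. It is \emph{incremental-polynomial} if, for every $i$, it outputs $i$ solutions or finishes within time polynomial in $i$ and the size of the input. It has \emph{polynomial delay} if it never works for more than polynomial time without producing an output or stopping. Two problems are \emph{equivalent} if a total-polynomial algorithm for either one gives such an algorithm for the other. We use that ETH implies $\mathsf{FPT}\ne\mathsf{W[1]}$, and hence $\mathsf{P}\ne\mathsf{NP}$~\cite{Cygan}.

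A \emph{transversal} of a hypergraph $\h$ is a set of vertices meeting all its edges, and $Tr(\h)$ is the family of minimal transversals. We assume that hypergraphs have at least one edge and no empty edge. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. It is \emph{chordal} if it has no induced cycle of length at least four, \emph{split} if its vertices can be partitioned into a clique and an independent set, and \emph{co-bipartite} if they can be partitioned into two cliques. Split graphs are chordal, $2K_2$-free, and $P_5$-free. We write $S-v$ for $S\setminus\{v\}$.

For distinct vertices $x,y$, let $R(x,y)$ be the set of vertices $w$ that \emph{distinguish} them, meaning that $\dist(w,x)\neq\dist(w,y)$. It always contains $x$ and $y$, and these are \emph{twins} if it contains nothing else. The resolving sets are the transversals of the sets $R(x,y)$. Hence \minres{} is a special case of \transenum~\cite[Theorem~3.1]{BDM}.

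Two vertices \emph{cover} the vertices on the shortest paths between them. We write $\cov(S)$ for the set of vertices that belong to $S$ or are covered by two vertices of $S$, and we say that $S$ covers them.

\begin{lemma}\label{lem:gen}
Let $S$ be a minimal geodetic set of $G$, and let $S_0\subseteq S$ cover all vertices outside $S$. Then $S=S_0\cup(V(G)\setminus\cov(S_0))$.
\end{lemma}

\begin{proof}
The right-hand side is geodetic and contained in $S$.
\end{proof}

In this situation we say that $S_0$ \emph{generates} $S$. Graphs $G$ of diameter two will be described through their complement $\Gamma$. A vertex $v\notin S$ is then covered by $S$ if and only if $\Gamma[S]$ has an edge with neither end adjacent to $v$ in $\Gamma$; we say that this \emph{edge covers} $v$. In particular, $\Gamma[S]$ has an edge whenever $S$ is geodetic. If $\Gamma$ has an edge and an isolated vertex, then $G$ has diameter two.

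\section{Resolving sets}

In this section we reduce \transenum{} to \minres{} on three classes of graphs. Let $\h$ have vertex set $V=\{v_1,\dots,v_n\}$ and edges $E_1,\dots,E_m$.

Consider a graph $G$ containing $V$, a set $X$, and $O(\log(n+m))$ pairs of twins, all pairwise disjoint. Let $\Z$ be the family of sets formed by one vertex from each of these pairs; it has polynomial size. We say that $G$ \emph{encodes} $\h$ if it has pairs of vertices $\{e_j,e_j'\}$, $j\in[m]$, such that
\begin{enumerate}
\item[(a)] $R(e_j,e'_j)=E_j\cup X$ for every $j$, and
\item[(b)] every $Z\in\Z$ distinguishes all other pairs of vertices.
\end{enumerate}
In that case a set is resolving if and only if it meets each twin pair and each set $E_j\cup X$. The minimal resolving sets are therefore exactly the sets
\begin{equation}\label{eq:enc}
Z\cup\{x\}\quad(Z\in\Z,\ x\in X)\qquad\text{and}\qquad Z\cup T\quad(Z\in\Z,\ T\in Tr(\h)).
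\end{equation}

We first describe a split graph and a bipartite graph on the same vertex set $K\cup I$. Let $K_0=V\cup\{k_1,\dots,k_m,h,h'\}$. Let $\Y$ consist of the following nonempty subsets of $K_0$:
\begin{itemize}
\item $K_0$, $\{h,h'\}$, and $\{h,k_1,\dots,k_m\}$;
\item $\{k_j:\text{bit $t$ of $j$ is }1\}$, for $t\in[\lfloor\log m\rfloor+1]$;
\item $\{h,h'\}\cup\{v_i:\text{bit $t$ of $i$ is }1\}$, for $t\in[\lfloor\log n\rfloor+1]$.
\end{itemize}
For any two elements of $K_0$, some member of $\Y$ contains exactly one of them. Let $K=K_0\cup\{c_Y:Y\in\Y\}$. The set $I$ is independent, and its vertices are:
\begin{itemize}
\item for $j\in[m]$, a vertex $e_j$ with neighborhood $E_j\cup\{k_j,h\}$ and a vertex $e_j'$ with neighborhood $\{k_j,h'\}$;
\item for $Y\in\Y$, twins $a_Y,a_Y'$ with neighborhood $Y\cup\{c_Y\}$ and twins $b_Y,b_Y'$ with neighborhood $\{c_Y\}$;
\item twins $z,z'$ with neighborhood $K$.
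\end{itemize}
We make $K$ either a clique or an independent set.

\begin{lemma}\label{lem:split}
Both graphs encode $\h$, with $X=\{h,h'\}\cup\{e_j,e'_j:j\in[m]\}$.
\end{lemma}

\begin{proof}
A vertex of $I$ is at distance $1$ from its neighbors, and at distance $2$ (split case) or $3$ (bipartite case) from the rest of $K$. Two distinct vertices of $I$ are at distance $2$ if their neighborhoods meet, and otherwise at distance $3$ (split case) or $4$ (bipartite case).

Thus a vertex of $K$ distinguishes $e_j$ from $e_j'$ if and only if it is adjacent to exactly one of them, that is, if it lies in $E_j\cup\{h,h'\}$. Another vertex of $I$ distinguishes them if and only if its neighborhood meets exactly one of $N(e_j)$ and $N(e'_j)$. This holds for $e_i$ and $e_i'$ with $i\ne j$. It fails for all the twins, since each $Y\in\Y$ meets both neighborhoods or neither. This proves (a).

For (b), we may assume by symmetry that $Z$ consists of the unprimed twins, and it suffices to consider pairs outside $Z$. The vertex $z$ distinguishes $K$ from $I$. The vertex $b_Y$ distinguishes $c_Y$ from the rest of $K$, and the vertices $a_Y$ distinguish the elements of $K_0$ from each other.

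For $x\in I\setminus Z$, the distances to the vertices $b_Y$ determine the set $\{Y:c_Y\in N(x)\}$. This set is $\Y$ for $z'$, it is $\{Y\}$ for $a'_Y$ and $b'_Y$, and it is empty for $e_j$ and $e_j'$. To distinguish $a_Y'$ from $b'_Y$, take $a_{Y^*}$ for some $Y^*\neq Y$ meeting $Y$. Such a $Y^*$ exists because $K_0\in\Y$. Finally, the vertices $a_Y$ for the sets $Y$ of the second kind determine the index $j$ of $e_j$ and of $e_j'$.
\end{proof}

The third graph is a variant of the one in~\cite{BDM}. We describe its complement $\Gamma$. Take independent sets $V$, $\{e_1,\dots,e_m\}$, and $\{e_1',\dots,e_m'\}$. Join every $e_i$ to every $e_j'$, and join $e_j$ to the vertices of $E_j$. Give each $v_i$ and each pair $\{e_j,e_j'\}$ its own \emph{code}, a subset of $[b]$ of size at least two, where $b=O(\log(n+m))$. For each $t\in[b]$, add non-adjacent twins $a_t,a_t'$ and non-adjacent twins $c_t,c_t'$. Join $a_t$ and $a_t'$ to $c_t$, to $c_t'$, and to all vertices whose code contains $t$. Lastly, add an isolated vertex.

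\begin{lemma}\label{lem:threeres}
The complement of $\Gamma$ is covered by three cliques and encodes $\h$, with $X=\{e_j,e'_j:j\in[m]\}$.
\end{lemma}

\begin{proof}
The vertices $e_j$ form an independent set of $\Gamma$, and so do the vertices $a_t,a_t'$, and so do all remaining vertices. The complement has diameter two, so $R(x,y)$ consists of $x$, $y$, and the vertices adjacent in $\Gamma$ to exactly one of them. This gives (a).

Let $Z$ consist of the unprimed twins. In $\Gamma$, the set of neighbors in $Z$ is empty for the isolated vertex, $\{c_t\}$ for $a_t'$, and $\{a_t\}$ for $c_t'$. For a vertex with a code, it is the set of those $a_t$ with $t$ in the code. This gives (b).
\end{proof}

\begin{theorem}\label{thm:res}
\minres{} is equivalent to \transenum{} on split graphs, on bipartite graphs, and on graphs covered by three cliques. The reductions preserve polynomial delay.
\end{theorem}

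\begin{proof}
Only the reduction from \transenum{} needs a proof. Construct a graph encoding $\h$ by Lemma~\ref{lem:split} or~\ref{lem:threeres}. By~\eqref{eq:enc}, it has $(|Tr(\h)|+|X|)|\Z|$ minimal resolving sets, and $Tr(\h)$ can be read off from them. Moreover, any $i(|X|+1)|\Z|$ of them exhibit at least $i$ distinct transversals. To preserve polynomial delay we proceed as in~\cite{BDM}. We put each new transversal in a queue, release one after every $(|X|+1)|\Z|$ resolving sets, and empty the queue at the end.
\end{proof}

\section{Geodetic sets}

We first extend the equivalence of~\cite{BDM} from split graphs to chordal graphs, and then show that it fails just outside that class.

\subsection{Chordal graphs}

For a vertex $u$ of $G$, let $G_u$ be the graph on $V(G)-u$ in which two vertices are adjacent when they do \emph{not} cover $u$. A set fails to cover $u$ precisely when it is a clique of $G_u$.

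\begin{lemma}\label{lem:chordal}
If $G$ is a connected chordal graph, then $G_u$ is chordal for every $u$.
\end{lemma}

\begin{proof}
For $x\ne u$, let $P(x)=\{p\in N(u):\dist(x,p)=\dist(x,u)-1\}$. If $x\in N(u)$, then $P(x)=\{x\}$, and we set $C_x=\emptyset$. Otherwise let $C_x$ be the component of $G-N[u]$ containing $x$. Its neighborhood $N(C_x)\subseteq N(u)$ is a clique, since two non-adjacent vertices of it would form an induced cycle of length at least four with $u$ and a path through $C_x$. Also $P(x)\subseteq N(C_x)$, since a shortest path from $x$ to $p\in P(x)$ cannot enter $N[u]$ before $p$. So $P(x)$ is always a nonempty clique.

We claim that
\begin{equation}\label{eq:proj}
\dist(x,w)=\dist(x,u)-1+\dist(P(x),w)\qquad\text{for all }w\notin C_x.
\end{equation}
This is trivial for $x\in N(u)$, and ``$\le$'' always holds. For $x\notin N[u]$, a shortest $x$--$w$ path contains a vertex $k\in N(C_x)$. If $k\in P(x)$, we are done. Otherwise $\dist(x,k)\ge\dist(x,u)$, and $k$ is adjacent to the vertices of $P(x)$, so $\dist(k,w)\geq \dist(P(x),w)-1$. The claim follows.

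Let $x,y$ be distinct vertices of $G_u$. If they lie in the same component of $G-N[u]$, then $\dist(P(x),P(y))\le1$, and so they do not cover $u$. Otherwise, two applications of~\eqref{eq:proj} give
\[
\dist(x,y)=\dist(x,u)+\dist(y,u)-2+\dist(P(x),P(y)).
\]
In both cases, $x$ and $y$ are adjacent in $G_u$ if and only if $\dist(P(x),P(y))\le1$.

We finish with a standard argument (see, e.g.,~\cite{CH}). A graph is chordal if and only if it is the intersection graph of subtrees of a tree~\cite{Gavril}. Represent $G$ by subtrees $T_v$. As $P(x)$ is a clique, $\bigcup_{p\in P(x)}T_p$ is a subtree. The subtrees obtained for $x$ and $y$ intersect exactly when $\dist(P(x),P(y))\le 1$. Hence they represent $G_u$.
\end{proof}

\begin{theorem}\label{thm:chordal}
\mingeo{} on chordal graphs is equivalent to \transenum. The reductions preserve polynomial delay.
\end{theorem}

\begin{proof}
The reduction from \transenum{} to split graphs is~\cite[Theorem~4.6]{BDM}. Conversely, the geodetic sets of $G$ are the transversals of the sets $V(G)\setminus K$, where $u\in V(G)$ and $K$ is a maximal clique of $G_u$. A chordal graph has at most as many maximal cliques as vertices, and they can be listed in polynomial time~\cite{Golumbic}. By Lemma~\ref{lem:chordal}, this hypergraph has at most $|V(G)|^2$ edges and can be computed in polynomial time.
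\end{proof}

\subsection{The general case}\label{sec:general}

Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, seen as subsets of the set $L$ of all $2n$ literals. We assume that each clause has between one and three literals, no two of them complementary, that each variable occurs in at most three clauses, and that $m\ge5$. Satisfiability is $\mathsf{NP}$-complete for such formulas~\cite{Tovey}. As that reduction has linear size, ETH excludes time $2^{o(n+m)}$ for them~\cite{IPZ}.

Our graphs contain $L$ as a set of vertices. A set $S$ of vertices is \emph{satisfying} if $S\cap L$ meets every clause and contains no complementary pair. A minimal geodetic set that is not satisfying is \emph{spurious}. The aim is to have few spurious sets.

Let $E=\{e_1,\dots,e_m\}$ and $U=\{u_1,\dots,u_m\}$. The graph $\Gamma_0$ has vertex set $L\cup E\cup U\cup\{z\}$, where $z$ is isolated. Its edges are the \emph{literal edges} $x_i\bar x_i$, the edges $e_j\ell$ for $\ell\in C_j$, and the edges $u_je_k$ for $j\neq k$. Let $\Gamma_1$ be obtained from $\Gamma_0$ by making $E$ a clique, and let $G_1$ be the complement of $\Gamma_1$. Then $G_1$ has diameter two. It is a split graph, with independent set $E$, from whose clique a matching has been deleted.

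The graph $G_1$ has no induced cycle of length at least five. Indeed, such a cycle has a set $D$ of at least three vertices outside $E$, and each vertex of $D$ is non-adjacent to at most one other. If $|D|\geq4$, then $G_1[D]$ contains a $4$-cycle, which is impossible. If $|D|=3$, then $D$ is a subpath of the cycle, so two vertices of $E$ are consecutive on it, which is again impossible.

\begin{lemma}\label{lem:G1}
Every spurious set of $G_1$ is generated by a set $X$ or $E\cup X$ with $|X|\le8$. If $\varphi$ is satisfiable, then $G_1$ has a satisfying minimal geodetic set.
\end{lemma}

\begin{proof}
Adjacency refers to $\Gamma_1$. Let $S$ be a minimal geodetic set. A literal edge covers all vertices except at most three vertices of $E$. So if $S$ contains a literal edge, at most four edges of $\Gamma_1[S]$ cover all vertices outside $S$.

Otherwise every edge of $\Gamma_1[S]$ has an end in the clique $E$. No such edge covers a vertex of $E\setminus S$, so $E\subseteq S$. The edges inside $E$ cover $z$, and they cover each literal since it is missing from at least two clauses. If some $u_j$ is in $S$, then $u_je_k$ covers $u_k$ for every $k\ne j$, and $E\cup\{u_j\}$ generates $S$. If $S\cap U=\emptyset$, an edge covering $u_j$ must be $e_j\ell$ with $\ell\in C_j$. Hence $S$ is satisfying.

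If $T\subseteq L$ is a satisfying assignment, then $E\cup T$ is geodetic. A minimal geodetic subset of it contains no literal edge and avoids $U$, so it is satisfying by the above.
\end{proof}

Next we construct a bipartite graph $G_2$ with only linearly many spurious sets. One side contains $U$ and $X=L\cup\{e_j,e_j':j\in[m]\}\cup\{z,z'\}$. The other side contains the following vertices:
\begin{itemize}
\item $p^+$, adjacent to $U$ and the positive literals, and $p^-$, adjacent to $U$ and the negative literals;
\item $g_j$ for $j\in[m]$, adjacent to $e_j$, $e'_j$, and $u_j$;
\item $a_j^+$ and $a_j^-$ for $j\in[m]$, adjacent to $e_j$ and $e_j'$, and respectively to the positive and the negative literals not in $C_j$;
\item $c_i$ for $i\in[n]$, adjacent to $x_i$ and to $\bar x_k$ for all $k\ne i$.
\end{itemize}
Let $Y$ be the set of all vertices $a_j^\pm$ and $c_i$. Join $z$ and $z'$ to $Y\cup\{p^+,p^-\}$. Finally, attach a leaf to each vertex of $X\setminus L$, and let $F$ be the set of these leaves. The graph has $O(n+m)$ vertices. Let $D=U\cup\{p^+,p^-,g_1,\dots,g_m\}$.

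\begin{lemma}\label{lem:G2}
A set $S$ is geodetic in $G_2$ if and only if it contains $F$ and, in addition, it meets $D$, or contains a complementary pair of literals, or meets every clause.
\end{lemma}

\begin{proof}
Every geodetic set contains $F$. Shortest paths from a leaf pass through its neighbor. So a set $S\supseteq F$ covers the same vertices outside $F$ as $(S\setminus F)\cup(X\setminus L)$ does. The pair $z,z'$ covers $Y\cup\{p^+,p^-\}$, and the pair $e_j,e_j'$ covers $g_j$. For $j\ne k$, the vertices $e_j,e_k$ are at distance $4$ and cover all literals outside $C_j\cup C_k$. Thus $F$ covers all vertices outside $U$.

For $j\ne k$, the paths $g_j\,u_j\,p^\pm u_k\,g_k\,e_k$ are shortest paths, because no neighbor of $g_j$ has a common neighbor with $e_k$. These paths and their subpaths show that $F\cup\{y\}$ covers $U$ for each $y\in D$.

It remains to see which pairs in $X\cup Y$ cover $u_j$. The distance to $u_j$ is at least $2$ from $X$ and at least $3$ from $Y$. Going through $z$, distances are at most $2$ within $Y$, at most $3$ between $X$ and $Y$, and at most $4$ within $X$. So a pair covers $u_j$ if and only if it consists of two vertices of $X$ that are at distance $2$ from $u_j$ and have no common neighbor. The vertices of $X$ at distance $2$ from $u_j$ are $e_j,e_j',z,z'$, and the literals. Among these, the pairs with no common neighbor are the pairs $\{x_i,\bar x_i\}$, and the pairs $\{e_j,\ell\}$ and $\{e'_j,\ell\}$ with $\ell\in C_j$.
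\end{proof}

The \emph{completeness problem} asks, given a graph and a list of some of its minimal geodetic sets, whether the list contains them all. It is in $\mathsf{coNP}$.

\begin{theorem}\label{thm:hard}
The completeness problem is $\mathsf{coNP}$-complete on bipartite graphs. It is also $\mathsf{coNP}$-complete on graphs of diameter two that have no induced cycle of length at least five and arise from a split graph by deleting a matching. On either class, \mingeo{} has no total-polynomial algorithm unless $\mathsf{P}=\mathsf{NP}$, and no total-quasi-polynomial algorithm unless all of $\mathsf{NP}$ can be solved in quasi-polynomial time.

Under ETH, no algorithm lists the $s$ minimal geodetic sets of a bipartite graph $G$ in time $2^{o(|V(G)|+s)}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:gen} and~\ref{lem:G1}, the spurious sets of $G_1$ can be listed in polynomial time. By Lemma~\ref{lem:G2}, the spurious sets of $G_2$ are among the $2m+n+2$ sets $F\cup\{y\}$ with $y\in D$ and $F\cup\{x_i,\bar x_i\}$. In both graphs, a satisfying minimal geodetic set exists if and only if $\varphi$ is satisfiable. So the list of spurious sets is complete if and only if $\varphi$ is unsatisfiable.

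Given an enumeration algorithm, run it for the time it is allowed if this list is complete. The formula is unsatisfiable if and only if the algorithm stops within that time, having output exactly the list. For $G_2$, both the number of vertices and the length of the list are $O(n+m)$, which gives the last assertion.
\end{proof}

In~\cite{BDM}, \mingeo{} is related to the problem of listing the minimal flats of the graphic matroid of a complete graph that are transversals of a given hypergraph. The complexity of that problem is left open there. It too has no total-polynomial algorithm unless $\mathsf{P}=\mathsf{NP}$, by the following direct argument.

The flats are the edge sets of disjoint unions of cliques. Take the complete graph on $L\cup\{r\}$, with one hyperedge $\{r\ell:\ell\in C_j\}\cup\{x_i\bar x_i:i\in[n]\}$ for each clause $C_j$. The $n$ flats $\{x_i\bar x_i\}$ are minimal solutions. In any other minimal solution, the literals in the clique of $r$ form a satisfying set. Conversely, the clique on $r$ and a satisfying assignment is a solution that contains none of these $n$ flats. So there are more than $n$ minimal solutions if and only if $\varphi$ is satisfiable.

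\section{Graphs with a forbidden induced subgraph}

\subsection{No long induced paths}

The graph $G_1$ may contain an induced $P_5$. To avoid this, we return to $\Gamma_0$ and keep $E$ independent. Add a vertex $q$ adjacent to all of $U$. The result is triangle-free. Now give $q$ and each $u_j$ an adjacent twin, named $q'$ and $u_j'$. Call the new graph $\Gamma_3$ and its complement $G_3$, and let $U^*=\{u_j,u_j':j\in[m]\}$.

The complement of $P_5$ contains a triangle and has no adjacent twins. An induced copy of it in $\Gamma_3$ would use at most one vertex of each twin pair, and so would give a triangle in the graph before twins were added. Hence $G_3$ is $P_5$-free.

\begin{lemma}\label{lem:G3}
Every spurious set of $G_3$ is generated by a set $X$ or $E\cup X$ with $|X|\le21$. If $\varphi$ is satisfiable, then $G_3$ has a satisfying minimal geodetic set.
\end{lemma}

\begin{proof}
Adjacency refers to $\Gamma_3$. Let $S$ be a minimal geodetic set. We first cover the vertices outside $S\cup U^*$ by at most nine edges of $\Gamma_3[S]$. If $q,q'\in S$, the edge $qq'$ suffices. Otherwise $q$ or $q'$ is covered by an edge of $\Gamma_3[S]$ inside $L\cup E$. Each end of this edge has at most four neighbors outside $U^*$, so at most eight further edges are needed.

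It remains to cover $U^*\setminus S$. A literal edge or an edge $u_ju_j'$ does this by itself, so suppose that $S$ contains no such edge. Then every edge of $\Gamma_3[S]$ has an end in $E\cup\{q,q'\}$. For each $j$, one of $u_j,u_j'$ is outside $S$, and an edge covering it must contain $e_j$. Hence $E\subseteq S$.

If $S$ contains some $u\in\{u_j,u_j'\}$, then the edges $ue_k$ with $k\neq j$ cover $U^*$ except for the twin of $u$, for which one more edge suffices. If $S\cap U^*=\emptyset$, then $u_j$ is covered by an edge $e_j\ell$ with $\ell\in C_j$, and $S$ is satisfying.

Finally, if $T$ is a satisfying assignment, then $E\cup T\cup\{q,q'\}$ is geodetic, and its minimal geodetic subsets fall under the last case.
\end{proof}

The proof of Theorem~\ref{thm:hard} now gives the following.

\begin{theorem}\label{thm:P5}
The completeness problem is $\mathsf{coNP}$-complete on $P_5$-free graphs of diameter two. On this class, \mingeo{} has no total-polynomial algorithm unless $\mathsf{P}=\mathsf{NP}$.
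\end{theorem}

\subsection{No three independent vertices}

If we leave out the twins, the complement stays triangle-free, but the number of spurious sets becomes exponential in $m$. We therefore reduce from a parameterized problem, using inequality constraints in the style of \textsc{Grid Tiling with $\le$}~\cite{MS,Cygan}.

Let $J$ be a graph on $[n]$ in which we seek a clique of size $k$. By adding universal vertices, we may assume that $k\ge4$ is even. For each \emph{cell} $g=(i,j)\in\mathbb{Z}_k^2$, create a set $V_g$ of new vertices. If $i=j$, they are labeled by the pairs $(a,a)$ with $a\in[n]$. If $i\ne j$, they are labeled by the ordered pairs $(a,b)$ with $ab\in E(J)$. Join $(a,b)\in V_{(i,j)}$ to $(a',b')\in V_{(i,j+1)}$ when $a>a'$, and to $(a',b')\in V_{(i+1,j)}$ when $b>b'$. Let $L$ now denote the union of the sets $V_g$.

Call a set \emph{satisfying} if its intersection with $L$ is independent and meets every $V_g$, and define spurious sets as before. If we choose one vertex per cell without creating an edge, the first label is constant along each row and the second is constant along each column. The diagonal cells force the $i$th row and the $i$th column to have the same value. Hence a satisfying set exists if and only if $J$ has a $k$-clique.

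Add sets $E=\{e_g\}_g$ and $U=\{u_g\}_g$, and an isolated vertex $z$. Join $e_g$ to $V_g$ and to every $u_h$ with $h\ne g$. Call this graph $\Gamma_4$ and its complement $G_4$. The parity of $i+j$ properly $2$-colors $L$, and each $e_g$ has an independent neighborhood. So $\Gamma_4$ is triangle-free. It is also $3$-colorable: give $E$ a third color and put $U\cup\{z\}$ in the first class.

\begin{lemma}\label{lem:G4}
Every spurious set of $G_4$ is generated by a set with at most $72$ vertices outside $E\cup U$. If $J$ has a $k$-clique, then $G_4$ has a satisfying minimal geodetic set.
\end{lemma}

\begin{proof}
Adjacency refers to $\Gamma_4$. Let $S$ be a minimal geodetic set. Each vertex has neighbors in at most four sets $V_g$. So any edge of $\Gamma_4[S]$ covers $z$ and all but at most eight of these sets.

Fix one of the remaining sets $V_g$. The vertices with a neighbor in $V_g$ are $e_g$ and vertices of the four neighboring cells, and they form an independent set. Moreover, the neighbors in $V_g$ of any vertex are given by one inequality of the form $a<t$, $a>t$, $b<t$, or $b>t$; this includes the empty set and all of $V_g$. So the vertices of $V_g\setminus S$ that a given edge of $\Gamma_4[S]$ fails to cover are given by one such inequality. Keeping an edge with the strongest inequality of each form, we find at most four edges of $\Gamma_4[S]$ that cover $V_g\setminus S$. In total, at most $33$ edges cover $(L\cup\{z\})\setminus S$.

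If $\Gamma_4[S]$ has an edge inside $L$, this edge covers $U$ and all but two vertices of $E$. Then three further edges suffice.

Otherwise every edge of $\Gamma_4[S]$ has an end in $E$. If one of these edges has its other end in $L$, it covers $E\setminus S$. If none does, then $S\cap(E\cup U)$ covers $E\setminus S$. Each $u_g\notin S$ is covered by an edge containing $e_g$, so $e_g\in S$. If $S$ contains some $u_h$, then $u_he_g$ covers $u_g$, and thus $S\cap(E\cup U)$ covers $U$. If $S\cap U=\emptyset$, then the edge covering $u_g$ has its other end in $V_g$, and $S$ is satisfying.

For the second assertion, let $T=\{\ell_g\}_g$ be an independent set with $\ell_g\in V_g$ for all $g$. The edge $e_g\ell_g$ covers $z$, $u_g$, and every $V_h$ such that $h$ is neither $g$ nor a neighboring cell. So $E\cup T$ is geodetic, and its minimal geodetic subsets fall under the last case above.
\end{proof}

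\begin{theorem}\label{thm:three}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, \mingeo{} has no total-polynomial algorithm on $3K_1$-free graphs that are covered by three cliques.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:gen} and~\ref{lem:G4}, the spurious sets of $G_4$ can be listed in time $4^{k^2}(nk)^{O(1)}$. They are all the minimal geodetic sets if and only if $J$ has no $k$-clique. As in Theorem~\ref{thm:hard}, a total-polynomial algorithm would decide this in time $2^{O(k^2)}n^{O(1)}$.
\end{proof}

We can now treat every forbidden induced subgraph.

\begin{theorem}\label{thm:dichotomy}
Assume ETH, and let $H$ be any graph. Then \mingeo{} has a total-polynomial algorithm on $H$-free graphs if and only if $H$ is an induced subgraph of $P_4$.
\end{theorem}

\begin{proof}
For $P_4$-free graphs, an algorithm is given in~\cite[Theorem~5.1]{BDM}. Conversely, suppose that there is one for $H$-free graphs. If $H$ contained a triangle, the algorithm would apply to all bipartite graphs, contradicting Theorem~\ref{thm:hard}. If $H$ contained an induced $3K_1$, it would contradict Theorem~\ref{thm:three}. If $H$ contained an induced $2K_2$ or an induced cycle of length at least four, it would apply to all split graphs. It would then give a total-polynomial algorithm for \transenum~\cite[Theorem~4.6]{BDM}, which ETH excludes~\cite{KKW}.

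So $H$ is a $2K_2$-free forest with no three independent vertices. Such a forest has at most four vertices, and it is an induced subgraph of $P_4$.
\end{proof}

\section{Minimal resolving sets in co-bipartite graphs}

Let $G$ be a connected $n$-vertex graph partitioned into cliques $A$ and $B$. Its diameter is at most three. We move between solutions by deleting a vertex and repairing the result, as in~\cite{LLR,CKS}. The point is that a repair problem with $m$ constraints has either two solutions or $2^{\Omega(m)}$ solutions. The following lemma can therefore be afforded. Results of this kind are known~\cite{Makino,GHK}, and we include a short proof.

\begin{lemma}\label{lem:dp}
The minimal transversals of a hypergraph with $n$ vertices and $m$ edges can be listed with polynomial delay after a preprocessing taking time $2^{O(m)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of edges, and let $\mathcal E_i$ be the set of edges containing the $i$th vertex $v_i$. Form an acyclic digraph on the triples $(i,\mathcal P,\mathcal Q)$ with $0\le i\le n$ and $\mathcal P,\mathcal Q\subseteq\mathcal E$. There is an arc from $(i-1,\mathcal P,\mathcal Q)$ to $(i,\mathcal P,\mathcal Q)$ that \emph{skips} $v_i$. If $\mathcal E_i\not\subseteq\mathcal P\cup\mathcal Q$, there is also an arc from $(i-1,\mathcal P,\mathcal Q\cup\mathcal E_i)$ to $(i,\mathcal P\cup\mathcal E_i,\mathcal Q)$ that \emph{takes} $v_i$.

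Consider a path from $(0,\emptyset,\mathcal E)$ to $(n,\mathcal E,\emptyset)$. At its node $(i,\mathcal P,\mathcal Q)$, the set $\mathcal P$ consists of the edges met by the taken vertices of index at most $i$, and $\mathcal Q$ of those met by the later taken vertices. So these paths are in bijection with the minimal transversals. Delete the nodes lying on no such path, and list the paths by backtracking.
\end{proof}

Let $S$ be a minimal resolving set and let $v\in S$. Partition $V(G)$ into \emph{classes} according to the distances to $S-v$. Let $\h_{S,v}$ be the hypergraph whose edges are the sets $R(x,y)$ with $x\neq y$ in the same class. These edges contain $v$ and avoid $S-v$. A set $(S-v)\cup T$ is resolving if and only if $T$ is a transversal of $\h_{S,v}$.

\begin{lemma}\label{lem:local}
$Tr(\h_{S,v})$ can be listed in incremental-polynomial time.
\end{lemma}

\begin{proof}
By symmetry, let $v\in B$. The vertices of a class have distinct distances to $v$, so each class has at most four vertices. A class meeting both $A$ and $B$ is at distance $1$ from every vertex of $S-v$, so there is at most one such class. A class inside $B$ with at least two vertices must contain $v$. Hence at most two classes of size at least two are not contained in $A$. They give at most $12$ edges, which we call \emph{special}. Let $D_1,\dots,D_r$ be the classes of size at least two that are contained in $A$. The hypergraph has at most $6r+12$ edges.

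Suppose that some special edge $R(x,y)$ avoids $A$. Then $x,y\in B$ and $R(x,y)=\{x,y\}$, so $x$ and $y$ are $v$ and a twin $v'$ of $v$. We check that every edge contains $v'$. This is clear for an edge defined by a pair containing $v'$, or by a pair avoiding both $v$ and $v'$. For an edge $R(v,y)$ with $y\ne v'$, the vertices $v'$ and $y$ are in the same class, so $\dist(v',v)\neq\dist(y,v)=\dist(y,v')$. Thus the only minimal transversals are $\{v\}$ and $\{v'\}$.

Otherwise choose a set $F\subseteq A$ of at most $12$ vertices that meets all special edges. At least $r-12$ classes $D_i$ avoid $F$. Form a set $O$ by choosing one vertex from each class $D_i$ that avoids $F$. Then $A\setminus O$ is a transversal, and we compute a minimal transversal $T_O$ inside it. Since $R(x,y)\cap A=\{x,y\}$ for all $x,y\in A$, we have $T_O\cap D_i=D_i\setminus O$ for each of these classes. So different sets $O$ give different minimal transversals, and we output at least $2^{r-12}$ of them with polynomial delay.

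The preprocessing of Lemma~\ref{lem:dp} now takes time polynomial in $n$ and the number of outputs made so far. We use that lemma to list the remaining solutions, skipping those already output.
\end{proof}

\begin{theorem}\label{thm:cobres}
\minres{} on co-bipartite graphs can be solved in incremental-polynomial time.
\end{theorem}

\begin{proof}
Start from any minimal resolving set. For every solution $S$ found, every $v\in S$, and every $T\in Tr(\h_{S,v})$, compute a minimal resolving set $S'\subseteq(S-v)\cup T$. If $S'$ is new, output it and process it later in the same way.

Every solution $S^*$ is found. Indeed, let $S\ne S^*$ be a solution already found, and choose $v\in S\setminus S^*$. The set $S^*$ is a transversal of $\h_{S,v}$, so it contains some $T\in Tr(\h_{S,v})$. The resulting set $S'$ satisfies $|S'\setminus S^*|<|S\setminus S^*|$, and we conclude by induction.

For the running time, the minimality of $T$ gives $T=S'\setminus(S-v)$. So for fixed $S$ and $v$, different sets $T$ give different solutions. While only $i$ solutions have been output, at most $in$ calls to Lemma~\ref{lem:local} have been started, and at most $i$ outputs of each call have been processed. The time spent is thus polynomial in $n$ and $i$.
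\end{proof}

\section{Minimal geodetic sets in co-bipartite graphs}

Let $G$, $A$, and $B$ be as in the previous section. If $G$ is complete, the only geodetic set is $V(G)$.

Suppose that $G$ has diameter three, and let $a\in A$ and $b\in B$ be at distance three. Let $F$ be the set of vertices with no neighbor in the other clique; it contains $a$ and $b$. The neighborhood of each vertex of $F$ is a clique, so every geodetic set contains $F$. Every other vertex is an end of an edge between $A$ and $B$, and so is covered by $a,b$. Hence $F$ is the only minimal geodetic set.

We may therefore assume that $G$ has diameter two. \emph{From now on, adjacency and neighborhoods refer to the complement $\Gamma$ of $G$}, which is bipartite with sides $A$ and $B$. A set $W$ covers a vertex $u\notin W$ if and only if, on the side opposite to $u$, some non-isolated vertex of $\Gamma[W]$ is not adjacent to $u$.

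For a subset $X$ of one side, let $X'$ be the set of vertices of the other side adjacent to all of $X$. Let $\C_A=\{Y':Y\subseteq B\}$ and $\C_B=\{X':X\subseteq A\}$. The map $X\mapsto X'$ is a bijection between these two families, and is its own inverse on them. Let $c$ be their common size.

\begin{lemma}\label{lem:biclique}
If $P\in\C_A$ and both $P$ and $P'$ are nonempty, then $P\cup P'$ is a minimal geodetic set. This applies to all but at most two members of $\C_A$.
\end{lemma}

\begin{proof}
The graph $\Gamma[P\cup P']$ is complete bipartite. Since $P''=P$, every vertex outside it has a non-neighbor in it on the opposite side, and so is covered. If a vertex is deleted from $P\cup P'$, it is adjacent to an end of every remaining edge, and so is not covered. The only possible exceptions are $P=\emptyset$ and $P'=\emptyset$, and the latter forces $P=A$.
\end{proof}

We can thus afford time polynomial in $c$. We show next that every solution is determined by $O(\log c)$ vertices and a member of each of $\C_A$ and $\C_B$.

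For a geodetic set $W$, let $\ess(W)$ be the set of vertices $z\in W$ such that $W-z$ fails to cover some vertex \emph{outside} $W$. If $S\subseteq W$ is also geodetic, then
\begin{equation}\label{eq:ess}
\ess(W)\subseteq\ess(S).
\end{equation}

Fix a minimal geodetic set $S$, and put $P=S\cap A$ and $Q=S\cap B$. The graph $\Gamma[S]$ has an edge. It has no isolated vertex, since such a vertex would be covered by that edge and could be deleted. Also $P'\cup Q'\subseteq S$, since a vertex of $P'\cup Q'$ outside $S$ would not be covered. A \emph{private vertex} of $z\in P$ is a vertex of $B\setminus S$ whose only non-neighbor in $P$ is $z$; the definition for $z\in Q$ is symmetric. Let $T\subseteq\ess(S)$ be the set of vertices of $S$ that have a private vertex.

\begin{lemma}\label{lem:structure}
The following hold.
\begin{enumerate}
\item[(i)] $S=\ess(S)\cup P'\cup Q'$.
\item[(ii)] Each $z\in\ess(S)\setminus T$ is the only vertex of $S$ on its side, or the only neighbor in $S$ of some vertex of $T$.
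\item[(iii)] $|T|\le2\log c$ and $|\ess(S)|\le4\log c+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z\in P\setminus\ess(S)$; the case of $Q$ is symmetric. By minimality, $S-z$ does not cover $z$. So each $b\in Q$ with a neighbor in $P-z$ is adjacent to $z$. The other vertices of $Q$ are also adjacent to $z$, as they are not isolated in $\Gamma[S]$. Hence $z\in Q'$.

(ii) Say $z\in P$, and let $u\notin S$ be a vertex not covered by $S-z$. If $u\in B$, then $u$ is adjacent to all of $P-z$ and $u\notin P'$, so $u$ is a private vertex of $z$. This is excluded, so $u\in A$. Let $Q_u$ be the set of non-neighbors of $u$ in $Q$. It is nonempty, and each of its vertices has $z$ as its only neighbor in $S$.

Take $b\in Q_u$. If $b\in T$, we are done. If $b\notin\ess(S)$, then $b\in P'$ by (i), and so $P=\{z\}$. Otherwise $b\in\ess(S)\setminus T$, and the preceding paragraph, applied to $b$, gives a vertex of $P$ whose only neighbor in $S$ is $b$. That vertex must be $z$. Then $Q_u=\{b\}$, so $u$ is a private vertex of $b$, a contradiction.

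(iii) For $X\subseteq T\cap A$, the set $X'$ contains the private vertices of $z\in T\cap A$ exactly when $z\notin X$. So the sets $X'$ are distinct, and $2^{|T\cap A|}\le c$. The same holds for $T\cap B$. The second bound follows from (ii).
\end{proof}

Trying all sets of $O(\log c)$ vertices would take quasi-polynomial time. Instead we build $\ess(S)$ one vertex at a time, guided by an extension test. The test uses the universal sets of Naor, Schulman, and Srinivasan~\cite{NSS}. For every $r$ one can compute, in time $2^rr^{O(\log r)}n^{O(1)}$, a family $\mathcal R$ of subsets of $V(G)$ with the following property: for all disjoint sets $X,Y$ with $|X|+|Y|\le r$, some $R\in\mathcal R$ contains $X$ and avoids $Y$. We take $r=\lfloor6\log c\rfloor+2$, so this time is polynomial in $n$ and $c$.

Let $\C=\{X\cup Y:X\in\C_A,\ Y\in\C_B\}$. Call a set $Z$ \emph{good} if there are $Z_0\subseteq Z$, $C_0,C\in\C$, and $R\in\mathcal R$ such that
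\[
W=Z\cup C_0\cup\big((C\cap R)\setminus N(Z_0)\big)
\]
is geodetic and $Z\subseteq\ess(W)$. This can be tested in time $2^{|Z|}(nc)^{O(1)}$. The empty set is good, as we may take $C_0=V(G)$.

\begin{lemma}\label{lem:good}
Suppose that $|P|,|Q|\ge2$. If $Z\subseteq T$ or $T\subseteq Z\subseteq\ess(S)$, then $Z$ is good.
\end{lemma}

\begin{proof}
Choose a private vertex $u_t$ for each $t\in T$. By Lemma~\ref{lem:structure}(iii), some $R\in\mathcal R$ contains $\ess(S)$ and avoids all the vertices $u_t$. By Lemma~\ref{lem:structure}(ii), for each $z\in Z\setminus T$ we can choose $t_z\in T$ whose only neighbor in $S$ is $z$. Let $Z_0$ be the set of these vertices $t_z$. Under either hypothesis on $Z$, we have $Z_0\subseteq Z$ and $N(Z_0)\cap S\subseteq Z$. Set
\[
C_0=P'\cup Q',\qquad C=(P\setminus Z)''\cup(Q\setminus Z)''.
\]
By Lemma~\ref{lem:structure}(i), a vertex of $S\setminus(Z\cup C_0)$ lies in $R$. It also lies in $C$ and not in $N(Z_0)$. Hence
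\[
S\subseteq W\subseteq S\cup\big((C\cap R)\setminus N(Z_0)\big).
\]
In particular, $W$ is geodetic and contains no vertex $u_t$.

Let $t\in Z\cap T$, say $t\in A$. The vertex $u_t$ is adjacent to all of $P-t$. So it belongs to $(P\setminus Z)'$, and it is adjacent to all of $C\cap A$. Thus $t$ is the only non-neighbor of $u_t$ in $W\cap A$, and $W-t$ does not cover $u_t$.

Now let $z\in Z\setminus T$, and put $t=t_z\in Z\cap T$. The only neighbor of $t$ in $W$ is $z$, so $t$ is isolated in $\Gamma[W-z]$. By the previous paragraph, $W-z$ does not cover $u_t$. We conclude that $Z\subseteq\ess(W)$.
\end{proof}

\begin{theorem}\label{thm:cobgeo}
\mingeo{} on co-bipartite graphs can be solved in incremental-polynomial time.
\end{theorem}

\begin{proof}
The algorithm has two phases, and it never repeats an output. In the first phase, generate $\C_A$ by starting from $A$ and repeatedly intersecting with the sets $N(b)$, $b\in B$. Whenever a new member appears, output the solution given by Lemma~\ref{lem:biclique}, if there is one. This phase is incremental-polynomial, and it produces at least $c-2$ solutions. Then compute $\C$ and $\mathcal R$.

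In the second phase, explore the good sets that can be reached from $\emptyset$ through good sets by adding one vertex at a time. Each time a new good set $Z$ is discovered, with witness $W$, output a minimal geodetic subset of $W$. Also output every set $Z\cup C_0$ with $C_0\in\C$ that is a minimal geodetic set.

Let $S=P\cup Q$ be a solution. If $|P|=1$, then $Q\subseteq P'$ because $\Gamma[S]$ has no isolated vertex. Since $P'\subseteq Q$ and $Q'\subseteq P$, we get $Q=P'$ and $P=Q'$, so $S$ is output in the first phase. The same holds if $|Q|=1$. Otherwise Lemma~\ref{lem:good} shows that $\ess(S)$ is reached, by adding the vertices of $T$ first. Then $S$ is output by Lemma~\ref{lem:structure}(i).

Suppose that $i$ solutions have been output at some point of the second phase. Then $c\le i+2$. By~\eqref{eq:ess}, each good set handled so far is contained in $\ess(S)$ for one of these $i$ solutions $S$. By Lemma~\ref{lem:structure}(iii), each such set has at most $4\log c+2$ vertices, and there are at most $4c^4i$ of them. Each requires at most $n$ tests of goodness and further work polynomial in $n$ and $c$. The time spent is therefore polynomial in $n$ and $i$.
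\end{proof}

Combining Theorems~\ref{thm:res}, \ref{thm:P5}, \ref{thm:three}, \ref{thm:cobres}, and~\ref{thm:cobgeo} with the algorithms of~\cite{BDM} for $P_4$-free graphs and the lower bound of~\cite{KKW}, we obtain two thresholds common to both problems.

\begin{corollary}
Assume ETH. Each of \minres{} and \mingeo{} has a total-polynomial algorithm on $P_k$-free graphs if and only if $k\le4$, and on graphs covered by $k$ cliques if and only if $k\le2$.
\end{corollary}

\section{Perspectives for further research}\label{sec:open}

We did not obtain the full analogue of Theorem~\ref{thm:dichotomy} for \minres. Theorem~\ref{thm:res} makes the problem equivalent to \transenum{} on $H$-free graphs whenever $H$ contains a cycle, an induced $2K_2$, or an induced $4K_1$. Apart from the induced subgraphs of $P_4$, this leaves six graphs: $3K_1$, $P_2+2K_1$, $P_3+K_1$, $P_4+K_1$, the claw, and the claw with one edge subdivided. The first is the natural one to attack, and Theorem~\ref{thm:cobres} suggests that it may be tractable.

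For \mingeo, our lower bounds on $2K_2$-free graphs and on $3K_1$-free graphs do not exclude total-quasi-polynomial algorithms, and we do not know whether such algorithms exist. It would also be interesting to know whether the algorithms for co-bipartite graphs can be made to run with polynomial delay, or in polynomial space.

\end{document}
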